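\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{constr}[thm]{Construction}
\newtheorem{qn}[thm]{Question}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\rsat}{rsat}
\numberwithin{equation}{section}

\title{A short proof that the rainbow saturation number is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloured graph is $H$-rainbow saturated if it has no rainbow copy of
$H$ and acquires one whenever a missing edge is inserted, whatever colour that
edge is given. Behague, Johnston, Letzter, Morrison, and Ogden proved that for
every non-empty graph $H$ there is such a graph with $n$ vertices and $O(n)$
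edges. We give a short, self-contained proof of their theorem. It needs neither
the reduction to connected graphs nor the theorem of Gir\~ao, Lewis, and
Popielarz on which the original proof relies.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{$H$-saturated} if it is edge-maximal among the graphs on its
vertex set that contain no copy of $H$. The fewest edges that such a graph on
$n$ vertices can have is the \emph{saturation number} $\sat(n,H)$.
Zykov~\cite{Zykov} and Erd\H{o}s, Hajnal, and Moon~\cite{EHM} determined this
number for cliques, and K\'aszonyi and Tuza~\cite{KT} showed that it is $O(n)$
for every fixed $H$.

Coloured saturation problems go back to Hanson and Toft~\cite{HT}. Rainbow
subgraphs were treated by Barrus, Ferrara, Vandenbussche, and
Wenger~\cite{BFVW} for a finite palette, and by Gir\~ao, Lewis, and
Popielarz~\cite{GLP} also for a countably infinite one, which is our setting.
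Colourings need not be proper, and a subgraph is \emph{rainbow} if no two of
its edges share a colour. An edge-coloured graph $G$ is \emph{$H$-rainbow
saturated} if it has no rainbow copy of $H$ while, for every non-edge $e$ and
every colour $c$, inserting $e$ with colour $c$ produces one. We write
$\rsat(n,H)$ for the fewest edges in such a graph on $n$ vertices.

The following theorem was conjectured in~\cite{GLP}.

\begin{thm}[Behague, Johnston, Letzter, Morrison, and Ogden~\cite{BJLMO}]
\label{thm:main}
If $H$ is a graph with at least one edge, then $\rsat(n,H)=O(n)$.
\end{thm}

More precise estimates are known for cliques~\cite{BJLMO,CHLT} and
cycles~\cite{XHL}. Recently Qiu, Lu, Pan, and Xu~\cite{QLPX} showed that
$\rsat(n,H)$ is bounded if $H$ has an isolated edge and is $\Theta(n)$
otherwise, quoting Theorem~\ref{thm:main} for the linear upper bound.

The proof in~\cite{BJLMO}, which is the only earlier one we know, has four
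parts. A first construction reduces the theorem to connected graphs, and a
second handles connected graphs with a \emph{leaf} (a vertex of degree one). A
third handles connected graphs with a triangle, by a minimal counterexample
argument in which cut vertices need separate attention. The remaining graphs
are covered by citing \cite[Theorem~2(4)]{GLP}. That theorem is proved through
a six-part structural description of a hypothetical rainbow copy of $H$,
followed by a count of its cycles of a suitable length or of its non-pendant
bridges.

We prove Theorem~\ref{thm:main} from first principles, asking only whether $H$
has a leaf. If it does, a disjoint union of cliques suffices, even when $H$ is
disconnected. If it does not, we use the construction of~\cite{GLP}, as
extended in~\cite{BJLMO}, and apply it to \emph{an edge at a vertex of maximum
degree}. With this choice one short count covers all leafless graphs, with or
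without triangles. The reduction to connected graphs, the analysis of cut
vertices, and the counts of cycles and bridges all become unnecessary.

Two ideas in that count are borrowed. Using a minimal counterexample to show
that every label occurs, so that only two vertices are left over, comes from
\cite[Section~4]{BJLMO}. The observation that one vertex of a rainbow copy may
then be forced to have large degree appears in~\cite{GLP}, where it is applied
to bridges. What is new here is the choice of edge, an inductive hypothesis
that accommodates this choice without mentioning connectivity, and the direct
treatment of all graphs with a leaf.

Section~\ref{sec:prelim} deals with graphs that have a leaf.
Section~\ref{sec:constr} sets out the construction for the others, and
Section~\ref{sec:proof} shows that it has no rainbow copy of $H$. We write
$v(H)$, $e(H)$ and $\Delta(H)$ for the number of vertices, the number of edges
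and the maximum degree of $H$.

\section{Preliminaries}\label{sec:prelim}

As in \cite[Proposition~2.1]{BJLMO}, it is enough to check saturation away from
a bounded set of vertices.

\begin{lem}\label{lem:extend}
Let $G$ be an edge-coloured graph on $n$ vertices with no rainbow copy of $H$,
and let $M\subseteq V(G)$. Suppose that inserting any non-edge inside $M$, with
any colour, produces a rainbow copy of $H$. Then
$\rsat(n,H)\le e(G[M])+(n-|M|)n$.
\end{lem}

\begin{proof}
Insert coloured edges for as long as this can be done without producing a
rainbow copy of $H$. The final graph is $H$-rainbow saturated and has no new
edge inside $M$.
\end{proof}

The next proof combines the small cliques used for connected graphs in
\cite[Proposition~2.3]{BJLMO} with one large clique. The case $k=2$ of this
construction also appears in \cite[Proposition~3.1]{QLPX}.

\begin{prop}\label{prop:leaf}
If $H$ has a leaf, then $\rsat(n,H)\le 3v(H)n$ for all sufficiently large $n$.
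\end{prop}

\begin{proof}
Let $y$ be a leaf, $x$ its neighbour and $C$ their component, and put
$k=v(C)\ge2$. Let $B$ be the union of all components of $H$ with at least $k$
vertices, and put $p=v(B)$. Let $G$ be the $n$-vertex disjoint union of one
\emph{large} clique $K_{p-1}$, as many \emph{small} cliques $K_{k-1}$ as will
fit, and fewer than $k-1$ isolated vertices. Give all its edges different
colours. A copy of $B$ would have to lie in the large clique, which is one
vertex too small, so $G$ has no copy of $H$.

Let $M$ be the set of vertices in small cliques. A non-edge $zz'$ inside $M$
joins two small cliques $Q\ni z$ and $Q'\ni z'$. Insert it with colour $c$. At
most one edge of $G$ has colour $c$, so by symmetry we may assume that $Q$
contains no such edge. Embed $C$ in $Q\cup\{z'\}$, with $x$ at $z$ and $y$ at
$z'$. The rest of $B$ has $p-k\le p-2$ vertices, so it fits in the large clique
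while missing any prescribed vertex, and hence while avoiding $c$. Each
remaining component of $H$ has fewer than $k$ vertices. As $n$ is large, each
can be placed in a small clique of its own, other than $Q$ and $Q'$, that
avoids $c$. This gives a rainbow copy of $H$, so Lemma~\ref{lem:extend} yields
$\rsat(n,H)\le kn+(p+k)n\le 3v(H)n$.
\end{proof}

\section{The construction}\label{sec:constr}

Up to notation and the number of layers, the following is
\cite[Construction~3.1]{BJLMO}. For an edge $xy$ in no triangle it is due to
Gir\~ao, Lewis, and Popielarz~\cite{GLP}.

\begin{constr}\label{constr}
Let $H$ be a graph with at least two edges, let $xy\in E(H)$, and let
$n\ge e(H)(v(H)-2)$. Take the disjoint union of copies $L_f$ of $H-\{x,y\}$,
one for each $f\in E(H)$, and call them \emph{layers}. The copy of a vertex $v$
in $L_f$ is denoted by $v_f$ and has \emph{label} $v$. Add an independent set
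$M$ of unlabelled vertices to bring the number of vertices to $n$, and join
$v_f$ to all of $M$ whenever $v$ is adjacent to $x$ or $y$.

We use the edges of $H$ as names for $e(H)$ of the colours.
\begin{enumerate}[label=(\alph*)]
\item An edge $u_fv_f$ inside a layer gets colour $uv$.
\item\label{it:one} If $v$ has exactly one neighbour $w$ in $\{x,y\}$, then all
edges from $v_f$ to $M$ get colour $vw$.
\item If $v$ is adjacent to both $x$ and $y$, then each edge from $v_f$ to $M$
gets a \emph{private} colour, which is not in $E(H)$ and is used on no other
edge.
\end{enumerate}
The colour $xy$ has not yet been used. To finish, for each $f\in E(H)$,
recolour with $xy$ all edges of colour $f$ that meet $L_f$. Call the resulting
edge-coloured graph $G$. Note that in \ref{it:one} the edges from $v_f$ to $M$
still share a single colour.
\end{constr}

\begin{lem}\label{lem:sat}
Inserting any non-edge $zz'$ inside $M$, with any colour $c$, produces a
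rainbow copy of $H$.
\end{lem}

\begin{proof}
For each $f\in E(H)$, the map $x\mapsto z$, $y\mapsto z'$, $v\mapsto v_f$ gives
a copy in $G$ of $H$ minus the edge $xy$. This copy is rainbow and avoids the
colour $f$. A colour outside $E(H)$ appears on at most one of these $e(H)\ge2$
edge-disjoint copies. So, whatever $c$ is, some copy avoids it, and $zz'$
completes that copy to a rainbow $H$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call an edge $xy$ of a graph $J$ \emph{good in $J$} if it lies in a triangle of
$J$ or satisfies
\[
  d_J(x)+d_J(y)-2\ge\Delta(J).
\]

\begin{prop}\label{prop:free}
If $xy$ is good in $H$, then the graph $G$ of Construction~\ref{constr} has no
rainbow copy of $H$.
\end{prop}

The theorem follows at once from this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:leaf} we may assume that $H$ has no leaf. Let $x$ be a
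vertex of maximum degree and $y$ a neighbour of $x$. Since $d_H(y)\ge2$, the
edge $xy$ is good and $e(H)\ge2$. By Proposition~\ref{prop:free} and
Lemma~\ref{lem:sat}, we may apply Lemma~\ref{lem:extend} to
Construction~\ref{constr}. As $M$ is independent, this gives
$\rsat(n,H)\le e(H)(v(H)-2)n$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Suppose that $G$ has a rainbow copy of $H$. Choose an induced subgraph $J$ of
$H$ containing $x$ and $y$, with as few vertices as possible, such that
\begin{enumerate}[label=(\roman*)]
\item\label{it:good} $xy$ is good in $J$, and
\item\label{it:copy} $G$ contains a rainbow copy $R$ of $J$ all of whose labels
lie in $V(J)$.
\end{enumerate}
This is possible because $H$ itself qualifies. (The label of a vertex of $R$
need not be the vertex of $J$ that it represents.) Put $K=J-\{x,y\}$, and let
$D=d_J(x)+d_J(y)-2$ be the number of edges of $J$ between $\{x,y\}$ and $K$.
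Then $D\ge1$ by \ref{it:good}, and
\begin{equation}\label{eq:size}
  v(R)=v(K)+2,\qquad e(R)=e(K)+D+1.
\end{equation}

\begin{claim}
Every vertex of $K$ occurs as a label in $R$.
\end{claim}

\begin{proof}
Suppose that $v\in V(K)$ does not. Then $J-v$ satisfies \ref{it:copy}, since
$R$ contains a copy of it. We show that $J-v$ also satisfies \ref{it:good},
contrary to the choice of $J$.

If some edge of $R$ has a private colour, then one of its ends is labelled by a
common neighbour of $x$ and $y$. This label lies in $J-v$, so $xy$ is in a
triangle of $J-v$.

Otherwise, since $J$ is induced, all $e(J)$ colours on $R$ belong to $E(J)$, so
every edge of $J$ occurs as a colour on $R$. An edge of colour $uv$ has an end
labelled $v$, and $R$ has no such vertex. Hence $v$ is isolated in $J$, and
$xy$ remains good when $v$ is deleted.
\end{proof}

Thus $R$ consists of one vertex for each label in $V(K)$ and exactly two
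further vertices. At least one of these two lies in $M$, for otherwise every
colour on $R$ belongs to $E(K)\cup\{xy\}$, contradicting~\eqref{eq:size}. So at
most one label is repeated in $R$. Two edges of $R-M$ with the same pair of
labels would lie in different layers, and would therefore repeat two labels.
Hence $e(R-M)\le e(K)$, and by~\eqref{eq:size},
\begin{equation}\label{eq:many}
  \text{at least $D+1$ edges of $R$ meet $M$.}
\end{equation}

Suppose that $R$ has two vertices in $M$. Then no label is repeated. Moreover,
the vertex labelled $v$ sends at most $|N_J(v)\cap\{x,y\}|$ edges of $R$ to
$M$. This is clear when that number is $0$ or $2$, and when it is $1$ all edges
from this vertex to $M$ have the same colour. Summing over $v\in V(K)$ gives at
most $D$ edges, contradicting~\eqref{eq:many}.

So $R$ has exactly one vertex $z$ in $M$, and
$\Delta(J)=\Delta(R)\ge d_R(z)\ge D+1$. As $xy$ is good, it must lie in a
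triangle of $J$. Consequently at most $D-1$ vertices of $K$ have a neighbour in
$\{x,y\}$. Every neighbour of $z$ in $R$ is labelled by one of these vertices,
and there is only one repetition among the labels of $R$. Therefore
$d_R(z)\le D$, again contradicting~\eqref{eq:many}.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Construction~\ref{constr} cannot replace Proposition~\ref{prop:leaf}. If $H$ is
the path with two edges, then for either choice of $xy$ every vertex of $M$ is
the centre of a rainbow copy of $H$.

The two cases of the proof give coefficients of different orders: $3v(H)$ when
$H$ has a leaf, and $e(H)(v(H)-2)$ when it does not. For the clique $K_r$ the
true coefficient is $(1+o(1))r$ as $r\to\infty$~\cite{BJLMO,CHLT}. This
suggests the following question.

\begin{qn}
Is there an absolute constant $A$ such that every non-empty graph $H$ satisfies
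$\rsat(n,H)\le A\,v(H)\,n$ for all sufficiently large $n$?
\end{qn}

\end{document}
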